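# Multiple divergences of specific heats, critical points, and thermodynamic geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mansoori, Mirza and Fazel argued that, for any number of parameters, the divergences of a heat capacity correspond to singularities of a thermodynamic curvature. Their argument locates the zeros of the denominator of the curvature and does not control the numerator. We control the numerator at multiple zeros of the inverse heat capacity, for analytic potentials whose remaining response matrix is definite and without any genericity assumption. If a zero of order $m$ splits or disappears when the parameters change, the scalar curvature diverges at least quadratically, unless $m$ is a multiple of six. The exception is real: we construct a two-charge system with a sixth-order critical divergence and identically vanishing scalar curvature. For multiple zeros that do not split, we find all possible pole orders and the exact condition for bounded curvature. The results are applied to Myers-Perry black holes in 6, 12 and 30 dimensions.

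## I. INTRODUCTION

The work of Bekenstein and Hawking [1] gave black holes an entropy and a temperature. Davies [2] then observed that their heat capacities can diverge. In a separate development, Weinhold [3] and Ruppeiner [4] defined metrics on the space of equilibrium states, and the curvature of these metrics became a standard probe of phase transitions.

Liu, Lü, Luo and Shao [5] showed in many examples that each ensemble requires its own metric. Hosseini Mansoori and Mirza [6] gave a general argument for systems with few parameters. With Fazel [7] they extended it to any number of parameters using Nambu brackets, and the construction was recast in [8]. In these arguments the scalar curvature is written as a fraction whose denominator vanishes where the heat capacity diverges. A singularity follows only if the numerator does not cancel this zero.

At ordinary critical points the curvature has been found to diverge with exponent two [9,10]. Zhang, Zhang and Zhang [11] recently treated zeros of any order for the normalized curvature of two-parameter systems with $C_V=0$, assuming that the numerator is nonzero. Metrics that degenerate along a hypersurface have also been studied in differential geometry [12]. However, the numerator vanishes wherever the inverse heat capacity vanishes together with its gradient. This happens where two Davies surfaces cross, at isolated divergences, and at some degenerate critical points; see [13] for a degenerate critical point in Lovelock gravity. To our knowledge, no general result covers such states.

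In this paper we treat multiple zeros of any finite order, with any number of parameters. We show that a cancellation in the numerator forces the leading part of the inverse heat capacity to solve a polynomial differential equation. Potential theory and a monodromy argument then show that this equation has nontrivial solutions only when the order is divisible by six.

Section II introduces the metrics and gives an exact formula for their curvature. Section III contains the correspondence theorems and the counterexample. Section IV treats Myers-Perry black holes, and Section V summarizes the results. The longer calculations are in the appendices.

## II. THERMODYNAMIC METRICS AND THEIR SCALAR CURVATURE

Let $y=(y^1,\dots,y^n)$ be the variables held fixed in an ensemble, each one a charge or a potential. Let $\Xi(S,y)$ be the corresponding Legendre transform of the mass. The temperature and heat capacity are $T=\Xi_S$ and $C=T/\Xi_{SS}$. We study the metrics

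$$ds^2=\omega(T,y)\,(dT\,dS-d\Xi_a\,dy^a)=\omega\,(\Xi_{SS}\,dS^2-\Xi_{ab}\,dy^ady^b).\tag{1}$$

For $y=\Phi$, the choices $\omega=1,\ 1/T,\ -1/\Phi$ give the Weinhold metric, the Ruppeiner metric and the $Q$-metric of [7]. For $y=Q$ and $\omega=1/T$ we obtain the enthalpy metric, which [6–8] associate with $C_Q$.

We work near a state $(S_0,y_0)$ and make the following assumptions.

- The functions $\Xi$ and $\omega$ are real-analytic, and $T$ and $\omega$ are nonzero.
- The matrix $\Xi_{ab}$ is definite, of either sign. For $n=1$ this only means that the adiabatic capacitance is finite and nonzero.

The divergence of $C$ has **order $m$** if $\Xi_{SS}(S,y_0)$ has a zero of order $m$ at $S_0$. We call the divergence **persistent** if $\Xi_{SS}$ equals $(S-S_D(y))^m$ times a nonvanishing analytic function, for some analytic $S_D$. Otherwise we call it **critical**: its $m$ zeros separate, along the real axis or into the complex plane, when $y$ is varied. Ordinary critical points have $m=2$ and tricritical points have $m=4$. A simple zero is always persistent, and we assume $m\ge2$ throughout.

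Put $x=S-S_0$ and $y_0=0$. Choose $\varepsilon=\pm1$ so that $F=\varepsilon\Xi$ makes $h_{ab}=-F_{ab}$ positive definite. After a linear change of $y$, $h_{ab}(0)=\delta_{ab}$. Indices are raised with $h$. Define

$$p=F_x,\quad A=F_{xx},\quad K_{ab}=F_{xab},\quad k=h^{ab}K_{ab},\quad \tau_c=h^{ab}F_{abc}.$$

The metric is $\varepsilon\omega\,(A\,dx^2+h_{ab}dy^ady^b)$. With the convention that spheres have positive curvature, Appendix A gives

$$2\varepsilon\omega A^2R=E,\qquad E=|\nabla A|^2-kA_x+\tfrac12A\,(3|K|^2-k^2)+A\,(b^0A_x+b^aA_a)+fA^2 .\tag{2}$$

Here $\nabla$ is the gradient in $y$, $f$ is analytic, and

$$b^0=-n\ell_p,\qquad b^a=-\tau^a-nh^{ab}\ell_b,\qquad \ell=\log|\omega| .$$

The derivative $\ell_p$ is taken at fixed $y$, and $\ell_b$ at fixed $x$. The Ricci curvature in the direction of $S$ satisfies

$$R-2R^S{}_S=\frac{|K|^2-k^2}{4\varepsilon\omega A}+\text{analytic terms}.\tag{3}$$

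Equation (2) shows that $R$ can be singular only where $C$ diverges. The problem is the converse.

Define $\sigma(y)$ by $\partial_x^{m-1}A(\sigma(y),y)=0$ and $\sigma(0)=0$, and put $t=x-\sigma(y)$. Then

$$A=\sum_j a_j(y)\,t^j,\qquad a_{m-1}\equiv0,\quad a_m(0)\ne0,\quad a_j(0)=0\ \ (j<m).\tag{4}$$

The divergence is persistent exactly when $a_j\equiv0$ for all $j\le m-2$.

Let $\partial_a$ denote derivatives at fixed $t$, so that derivatives at fixed $x$ are $\partial_a-\sigma_a\partial_t$. Write $p=\varepsilon T_D(y)+q$, where $T_D$ is the temperature on $t=0$ and $q=\int_0^tA\,dt$. Then $K=K^0+K^1$, with

$$K^0_{ab}=\varepsilon\,\partial_a\partial_bT_D,\qquad K^1_{ab}=\partial_a\partial_bq-\sigma_a\partial_bA-\sigma_b\partial_aA+\sigma_a\sigma_bA_t-\sigma_{ab}A.\tag{5}$$

The terms $A_t\,\sigma^a\partial_aA$ and $A_t^2\,\sigma^a\sigma_a$ cancel in $|\nabla A|^2-kA_x$, and (2) becomes

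$$E=|\partial A|^2-A_th^{ab}(K^0_{ab}+\partial_a\partial_bq)+\tfrac12A\,(3|K|^2-k^2)+sAA_t+Ab^a\partial_aA+fA^2,\tag{6}$$

where $s=h^{ab}\sigma_{ab}+b^0-b^a\sigma_a$. Let $s^0(y)$ and $k^0(y)$ be the values of $s$ and $h^{ab}K^0_{ab}$ on $t=0$. Since $\partial_th^{ab}=K^{ab}$,

$$h^{ab}K^0_{ab}=k^0+\int_0^tK^{ab}K^0_{ab}\,dt.\tag{7}$$

## III. CORRESPONDENCE BETWEEN MULTIPLE DIVERGENCES AND SINGULARITIES

### A. Critical divergences

For a critical divergence, put

$$\nu=\min_{j\le m-2}\frac{\operatorname{ord}a_j}{m-j},\qquad N=m\nu,$$

where $\operatorname{ord}$ is the order of vanishing at $y=0$. Then $0<\nu<\infty$. We approach the state along the scaling curves

$$t=\lambda^\nu t_*,\qquad y=\lambda y_*,\qquad\lambda\to0^+.\tag{8}$$

**Theorem 1.** *Let $C$ have a critical divergence of order $m$. Suppose that at least one of the following holds:*

*(a) $m$ is not divisible by six;*

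*(b) $n=1$;*

*(c) the metric is definite at all nearby states where it is nondegenerate.*

*Then $|R|\ge\mathrm{const}\cdot\lambda^{-2}$, with a positive constant, along every curve (8) with $(t_*,y_*)$ outside a proper algebraic subset. Without (a)–(c), the same bound holds for $R$ or for $R^S{}_S$.*

To prove this, give $t$ weight $\nu$ and each $y^a$ weight one. Let $\operatorname{wt}$ denote the lowest weight in a Taylor series. Then $\operatorname{wt}A=N$, and the part of $A$ of weight $N$ is a polynomial

$$P=a\,t^m+\sum_{j\le m-2}P_j(y)\,t^j,\qquad a\neq0,\quad P\ne a\,t^m.\tag{9}$$

Put $I=\int_0^tP\,dt$. When applied to such polynomials, $\nabla$ and $\Delta$ are the Euclidean gradient and Laplacian in $y$.

**Lemma.** *Either $E$ has a nonzero part of weight at most $2N-2$, or there are polynomials $c(y)$ and $\kappa(y)\ge0$ such that*

$$|\nabla P|^2-P_t\,(\Delta I+c+\kappa t)+\tfrac32\kappa P=0.\tag{10}$$

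*In the second case $|K|^2-k^2$ equals $\kappa$ plus terms of weight greater than $N-2$.*

*Proof.* Equation (5) gives $\operatorname{wt}K^1\ge\min(N+\nu-2,\,N-\nu)$, and analyticity gives $\operatorname{wt}K^1\ge0$. We use the first bound, together with $N\ge2\nu$, if $N\ge2$, and the second if $N<2$. In both cases $2\operatorname{wt}K^1>N-2$. Define

$$w=\min\{\,2N-2,\ \ N-\nu+\operatorname{ord}k^0,\ \ N+2\operatorname{ord}K^0,\ \ 2N-\nu+\operatorname{ord}s^0\,\}.$$

Then

$$2\operatorname{ord}K^0\ge w-N,\qquad 2\operatorname{wt}K^1>w-N,\qquad 2\operatorname{wt}k>w-N .$$

The last inequality is trivial if $w<N$. Otherwise it holds because both terms on the right of (7) have weight at least $w-N+\nu$.

Insert (7) in (6). The terms containing $K^1$, $k^2$, $s-s^0$, $b^a\partial_aA$ or $f$ have weight greater than $w$. So do the corrections that arise from $h-\delta$ in the quadratic expressions. Thus $\operatorname{wt}E\ge w$, and the part of weight $w$ is

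$$E_w=\chi\,(|\nabla P|^2-P_t\Delta I)-cP_t+\kappa\,(\tfrac32P-tP_t)+s_*PP_t .$$

Here $\chi=1$ if $w=2N-2$, and $\chi=0$ otherwise. The polynomials $c$, $\kappa$, $s_*$ are the leading parts of $k^0$, $\sum(K^0_{ab})^2$, $s^0$ when the corresponding entry attains the minimum $w$, and are zero when it does not. At least one of $\chi,c,\kappa,s_*$ is nonzero.

The expressions multiplying $c$, $\kappa$ and $s_*$ have the distinct degrees $m-1$, $m$ and $2m-1$ in $t$. The expression multiplying $\chi$ has degree at most $2m-2$. Hence $E_w=0$ forces $s_*=0$ and $\chi=1$, which gives (10). The last assertion follows from the three inequalities above. ∎

The essential step is the following property of (10), proved in Appendix B.

**Proposition.** *If a real weighted homogeneous polynomial of the form (9) solves (10) with $\kappa\ge0$, then $\kappa\not\equiv0$, the degree $m$ is divisible by six, and $P$ takes negative values.*

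*Proof of Theorem 1.* In the first case of the Lemma, (2) gives

$$R\simeq\lambda^{w-2N}\,\frac{E_w}{2\varepsilon\omega P^2}(t_*,y_*),\qquad w-2N\le-2,$$

wherever $E_wP\neq0$. This is the required bound.

The second case is excluded by the Proposition under each hypothesis. This is immediate for (a). Under (b) we have $|K|^2=k^2$, so $\kappa\equiv0$. Under (c) we have $A\ge0$, so $P\ge0$.

If the second case does occur, then $R=o(\lambda^{-2})$. Equation (3) then gives $R^S{}_S\simeq-\lambda^{-2}\kappa/(8\varepsilon\omega P)$ with $\kappa\not\equiv0$. ∎

The exponent cannot be improved. At the ordinary critical point $F=x+x^4+x^2y-y^2/2$ we have $N=1$ and $E(0)\ne0$, so $R$ grows exactly like $\lambda^{-2}$.

The divergence is also visible from stable states. If $C>0$ on one side of $S_0$ along $y=y_0$, then $C>0$ along an open set of the curves (8).

### B. Persistent divergences

**Theorem 2.** *At a persistent divergence of order $m\ge2$, the leading singularity of the curvature is*

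$$2\varepsilon\omega R\simeq\begin{cases}-m\,k^0\,a_m^{-1}\,t^{-m-1}&\text{if }k^0\not\equiv0,\\[2pt](\tfrac32-m)\,|K^0|^2\,a_m^{-1}\,t^{-m}&\text{if }k^0\equiv0,\ K^0\not\equiv0,\\[2pt]m\,s^0\,t^{-1}&\text{if }K^0\equiv0,\ s^0\not\equiv0.\end{cases}\tag{11}$$

*If $K^0\equiv0$ and $s^0\equiv0$, then $R$ is analytic.*

*Proof.* Now $A=a_mt^m+O(t^{m+1})$. Hence $K^1=O(t^{m-1})$, and the terms $|\partial A|^2$, $A_t\partial_a\partial_bq$, $Ab^a\partial_aA$ and $fA^2$ in (6) are $O(t^{2m})$. The lowest remaining term is $-ma_mk^0t^{m-1}$.

If $k^0\equiv0$, then (7) gives $h^{ab}K^0_{ab}=t|K^0|^2+O(t^2)$ and $k=O(t)$. Therefore $E=(\frac32-m)a_m|K^0|^2t^m+O(t^{m+1})$.

If $K^0\equiv0$, then $A|K|^2$ and $Ak^2$ are $O(t^{3m-2})$, and $3m-2\ge2m$. Therefore $E=ma_m^2s^0t^{2m-1}+O(t^{2m})$. Division by $A^2$ gives all four cases. ∎

Together, the two theorems give a necessary and sufficient condition.

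**Corollary.** *Under (a), (b) or (c), the curvature is bounded near a multiple divergence of $C$ if and only if the divergence is persistent, the temperature on the Davies surface is an affine function of $y$, and $s^0\equiv0$.*

These conditions can be met at every order. For the Ruppeiner metric, an example is

$$\Xi=T_0S+\Big(S+\frac{|y|^2}{2T_0}\Big)^{m+2}-\frac{|y|^2}{2},$$

for which $T_D=T_0$ and $s^0=\Delta\sigma+n/T_0=0$.

### C. A critical divergence with zero scalar curvature

**Theorem 3.** *There is a real-analytic mass function $M(S,Q_1,Q_2)$, with $T>0$ and $M_{ab}$ positive definite, that has the following properties. The heat capacity $C_Q$ is positive and finite except on a curve in the plane $Q_1=0$. At one point of this curve it has a critical divergence of order six. The scalar curvature of the enthalpy metric vanishes identically.*

*Proof.* We first work with $\omega=\varepsilon=1$ and take

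$$F=x+\varphi(x)-\tfrac12B(x)\,y_1^2-\tfrac12(1-x)\,y_2^2,\qquad \varphi(0)=\varphi'(0)=0,\quad B(0)=1 .$$

Then $A=\varphi''-\frac12B''y_1^2$, $h=\mathrm{diag}(B,1-x)$, $K=\mathrm{diag}(-B',1)$ and $F_{abc}=0$. Equation (2) reduces to $E=|\nabla A|^2-kA_x+GA$, where

$$k=\frac1{1-x}-\frac{B'}{B},\qquad G=\frac{B'^2}{B^2}+\frac{B'}{(1-x)B}+\frac1{(1-x)^2}.$$

Thus $E\equiv0$ if

$$\frac{2B''}{B}+k\,\frac{B'''}{B''}=G,\qquad k\,\varphi'''=G\,\varphi''.\tag{12}$$

Appendix C shows that the first equation has an analytic solution $B=1+x+\frac34x^2+\cdots$. For this solution $k=x/2+O(x^2)$ and $G(0)=3$, so $G/k-6/x$ is analytic. The second equation is then solved by

$$\varphi''=-x^6\exp\int_0^x\Big(\frac Gk-\frac6x\Big)dx .$$

Consequently $\hat g=A\,dx^2+h$ has zero scalar curvature, and

$$A=-x^6\,(1+O(x))-\tfrac34y_1^2\,(1+O(x)).$$

Now put $u_a=-F_a$ and define

$$S=S_0+F+u\cdot y,\quad T=\frac1p,\quad Q=\frac yp,\quad\Phi=u,\quad M=M_0+x+\frac{u\cdot y}{p}.\tag{13}$$

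Since $dS=p\,dx+y\cdot du$, we have $dM=T\,dS+\Phi\cdot dQ$ and

$$T^{-1}(dT\,dS-d\Phi\cdot dQ)=-(dp\,dx+du\cdot dy)=-\hat g .$$

At the origin $dS=dx$, $dQ=dy$ and $M_{ab}=\delta_{ab}$, so $(S,Q)$ are local coordinates. Comparing signatures with (1) shows that $M_{SS}>0$ except on $x=y_1=0$. On $Q=0$ we have $M_{SS}=-\varphi''/p^3$, which has a zero of order six. This zero disappears when $Q_1\neq0$, so it is critical. ∎

Thus $m=6$ is the lowest order, and $n=2$ the fewest charges, for which the correspondence fails at a critical divergence.

The definiteness of $\Xi_{ab}$ is also necessary. Equation (2) needs only $\det h\neq0$. For $F=x+x^4+x^2y_1-y_1y_2$ we have $h^{11}=0$, and no third derivative involves $y_2$. Every term of $E$ therefore vanishes for $\omega=1$. The map (13) turns this example into a system with indefinite $M_{ab}$, an ordinary critical point, and $R\equiv0$.

## IV. DOUBLE DIVERGENCES OF THE MYERS-PERRY BLACK HOLE

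In $d$ dimensions the mass is [7,14]

$$M=\frac{d-2}{4}\,S^{\frac{d-3}{d-2}}\prod_i\Big(1+\frac{4J_i^2}{S^2}\Big)^{\frac1{d-2}} .$$

Put $w_i=4J_i^2/(S^2+4J_i^2)$, $W=\sum w_i$ and $\Omega_i=\partial M/\partial J_i$. Using $S\,\partial_Sw_i=-2w_i(1-w_i)$, we find $T=M(d-3-2W)/[(d-2)S]$ and

$$(d-2)^2\,\frac{S^2M_{SS}}{M}=-(d-3)+2dW+4W^2-4(d-2)\sum_iw_i^2,\tag{14}$$

$$M_{ij}=\frac{\Omega_i\Omega_j}{M}+\frac{8M}{(d-2)S^2}\,(1-w_i)(1-2w_i)\,\delta_{ij}.\tag{15}$$

Suppose that $l$ spins are equal and the others vanish. Then (14) is a quadratic in their common value $w$, with discriminant $4l(d-2)[\,l(d+6)-4(d-3)]$, in agreement with [14]. Hence $C_J$ has a double divergence exactly for

$$(d,l,w)=(6,1,\tfrac12),\quad(12,2,\tfrac38),\quad(30,3,\tfrac3{10}).$$

In particular, the two points listed in Table III of [7] for $d=12$, $J_1=J_2$, $J_3=0$ coincide.

In all three cases $T>0$ and (15) is positive definite. The gradient of $M_{SS}$ vanishes at these states, so the numerator and denominator of $R$ vanish together.

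In each case another rotation plane is available. A small spin in that plane adds $(2d+8W)w'+O(w'^2)$ to (14), where $w'$ is the corresponding $w_i$. This splits the double zero into two simple ones. The divergences are therefore critical in the full state space, and Theorem 1(a) shows that the curvature of the enthalpy metric is singular there.

In the two-parameter family of equal spins the same divergences are persistent, with $T_D\propto J^{-1/(d-2)}$. Since $T_D''\neq0$, Theorem 2 shows that the curvature of this family has a pole of order exactly three.

## V. CONCLUSION

We have turned the correspondence of [7] into a theorem at multiple divergences of a heat capacity, for any number of parameters and without assumptions on the numerator of the curvature. Every critical divergence whose order is not a multiple of six is a singularity of the scalar curvature, with exponent at least two. The restriction on the order is unnecessary for two-parameter systems and for definite metrics. In general it cannot be removed, although the Ricci tensor detects the exceptional states. Persistent divergences give poles of order $m+1$, $m$ or $1$, or no pole at all.

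We have not decided which higher multiples of six give exceptions. The polynomial $P=t^{12}+2y_1t^6-y_2^2$ solves (10) with $c=0$ and $\kappa=8/3$, but we have not extended it to a fundamental equation. Non-analytic critical points are outside our assumptions. So are systems with degenerate $\Xi_{ab}$, such as the extended phase spaces considered in [9,11].

## Appendix A

Put $u_a=-F_a$ and $\psi=F+u\cdot y$, so that $d\psi=p\,dx+y\cdot du$. Then

$$\hat g=dp\,dx+dy\cdot du=A\,dx^2+h$$

is the Hessian metric of $\psi(x,u)$. The scalar curvature of a Hessian metric is [15]

$$\hat R=\tfrac14\big(|\mathcal C|^2-|\operatorname{tr}\mathcal C|^2\big),$$

where $\mathcal C$ is the tensor of third derivatives of $\psi$.

Along any curve with tangent $v$,

$$\mathcal C(v,v,v)=\ddot p\,\dot x+\ddot y\cdot\dot u-\dot p\,\ddot x-\dot y\cdot\ddot u .$$

Taking a straight line in $(x,y)$ shows that the components of $\mathcal C$ in these coordinates are the third derivatives of $F$. Therefore

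$$|\mathcal C|^2=\frac{A_x^2}{A^3}+\frac{3|\nabla A|^2}{A^2}+\frac{3|K|^2}{A}+|F_{abc}|^2,\qquad|\operatorname{tr}\mathcal C|^2=\frac1A\Big(\frac{A_x}A+k\Big)^2+\Big|\frac{\nabla A}A+\tau\Big|^2 .$$

This is (2) for $\omega=\varepsilon=1$, with $2f=|F_{abc}|^2-|\tau|^2$.

For general $\omega$, the conformal transformation law is

$$\varepsilon\omega R=\hat R-n\,\hat\Box\ell-\tfrac14n(n-1)\,|d\ell|^2_{\hat g}.$$

Since $\ell_x=\ell_pA$, the last term is analytic, and

$$\hat\Box\ell=\frac{\ell_pA_x+h^{ab}\ell_aA_b}{2A}+\text{analytic terms}.$$

This proves (2). Equation (3) is the contracted Gauss equation for the slices of constant $x$. Their metric $\gamma=\varepsilon\omega h$ satisfies $\gamma^{-1}\partial_x\gamma=-h^{-1}K+\ell_pA$.

## Appendix B

Here we prove the Proposition. The first step is a partial Legendre transformation. The same device relates the operator $p_{tt}\Delta p-|\nabla p_t|^2$ to harmonic functions in the work of Donaldson [16].

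**1. Linearization.** Let $X(z,y)$ be a simple root, real or complex, of $P(X,y)=z$. The function $H=zX-I(X,y)$ satisfies

$$H_z=X,\qquad\Delta H=\frac{|\nabla P|^2}{P_t}-\Delta I .$$

Since $X_z=1/P_t$, Eq. (10) reads $\Delta H=c+\kappa X-\frac32\kappa zX_z$. Differentiating in $z$ gives the linear equation

$$LX\equiv\Delta X+\tfrac12\kappa\,(3zX_{zz}+X_z)=0.\tag{B1}$$

At a zero of $P_t$, Eq. (10) gives instead

$$\nabla P\cdot\nabla P=-\tfrac32\kappa P.\tag{B2}$$

**2. A positive solution.** For $z>0$, every real root of $P=z$ is simple. Indeed, at a multiple real root, (B2) and $\kappa\geq0$ force $\nabla P=0$. Euler's identity $NP=\nu tP_t+y\cdot\nabla P$ then gives $z=0$. Hence the number of real roots for $z>0$ is the same as for $at^m=z$, and it is at most two.

Let $Y(z,y)$ be the sum of $|\operatorname{Im}X|$ over all roots, plus the distance between the real roots if there are two. Locally $Y$ is a linear combination of sums over separated groups of roots. It is therefore analytic for $z>0$, and it solves (B1). It is positive because $m\ge2$. It also satisfies $Y(\lambda^Nz,\lambda y)=\lambda^\nu Y(z,y)$, so $Y\to\infty$ as $z\to\infty$, locally uniformly in $y$.

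**3. The function $\kappa$ is nonzero.** Suppose $\kappa\equiv0$. Then $Y(z,\cdot)$ is positive and harmonic on $\mathbb R^n$, hence constant and equal to $Y(1,0)z^{1/m}$. Letting $z\to0$ shows that all roots of $P$ are real for every $y$.

The sum of their squares is $-2P_{m-2}/a$, which is therefore nonnegative. It vanishes at $y=0$, and it is harmonic by the coefficient of $t^{2m-2}$ in (10). So it vanishes identically, and $P=at^m$. This contradicts (9).

It follows that the roots of $P$ are simple for generic $y$. Otherwise, on an open set of $y$ there would be a root $X_0(y)$ of constant multiplicity $\mu\geq2$, and a branch $X=X_0+X_1z^{1/\mu}+\cdots$ with $X_1\ne0$. The coefficient of $z^{1/\mu-1}$ in (B1) would give $\kappa\,(3/\mu-2)=0$, which is impossible.

**4. Real roots collide along a hypersurface.** Let $Z$ be the set of $y$ for which $P$ has a multiple real root. It is a closed semialgebraic cone, it contains the origin, and its dimension is at most $n-1$. Suppose that $\dim Z\le n-2$.

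For $y\notin Z$, the function $Y$ remains analytic and positive at $z=0$. Hence

$$V(y)=\min_{z\ge0}Y(z,y)$$

is continuous, positive and homogeneous of degree $\nu$ on $\mathbb R^n\setminus Z$. At a minimizing $z$, either $Y_z=0$ and $Y_{zz}\ge0$, or $z=0$ and $Y_z\ge0$. In both cases (B1) gives $\Delta Y\le0$. Thus $V$ is touched from above at each point by a smooth function whose Laplacian is nonpositive there. By Calabi's maximum principle [17], $V$ is superharmonic.

The set $Z$ is a finite union of submanifolds of codimension at least two, so it is polar. A nonnegative superharmonic function extends superharmonically across a closed polar set, taking its lower limit as its value there [18]. By homogeneity, the extension of $V$ vanishes at the origin. The minimum principle gives $V\equiv0$, a contradiction. Hence $\dim Z=n-1$.

**5. Exactly six roots collide.** Choose an analytic hypersurface $\Sigma\subset Z$ on which $P$ has a real root of constant multiplicity $\mu\ge2$. Let $r$ be the signed distance to $\Sigma$, and let $y'$ be coordinates along it.

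Near a generic point of $\Sigma$, the roots of $P$ and $P_t$ are convergent series in a fractional power of $r$, with coefficients analytic in $y'$. This is Puiseux's theorem with parameters [19]. We may assume that all leading coefficients used below are nonzero. Write $\kappa=\kappa_1r^j+\cdots$, where $j\ge0$ is an integer and $\kappa_1>0$.

For small $r>0$, the multiple root splits into a cluster of $\mu$ simple roots. The cluster contains $\mu-1$ zeros of $P_t$, counted with multiplicity. At each of them $P$ has a nonzero critical value $v=v_1r^\gamma+\cdots$ with $\gamma>0$. Since $\nabla v=\nabla P$ there, (B2) gives

$$\gamma=j+2,\qquad v_1=-\frac{3\kappa_1}{2\gamma^2}<0.\tag{B3}$$

All critical values in the cluster therefore have the same leading term.

Let $\bar t(y)$ be the mean of the cluster, which is real and analytic, and let $\rho$ be its radius. Let $u(y')\neq0$ be the value of $\partial_t^\mu P/\mu!$ at the multiple root. As $r\to0$, the function $P(\bar t+\rho\eta,y)/(u\rho^\mu)$ tends to a monic polynomial in $\eta$ of degree $\mu$. Its roots have sum zero and are not all zero, and its critical values are all equal.

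Subtracting the common critical value leaves a polynomial with $\mu-(\mu-1)=1$ distinct root. The limit is thus $\eta^\mu$ plus a nonzero constant. Consequently $P(\bar t,y)\simeq v_1r^\gamma<0$, so $P$ takes negative values. The roots in the cluster satisfy

$$X_i-\bar t\simeq c_i\,r^{\gamma/\mu},\qquad P_t(X_i)\simeq-\frac{\mu v_1}{c_i}\,r^{\gamma-\gamma/\mu},$$

where the $c_i$ are the distinct $\mu$th roots of $-v_1/u$.

At $z=0$, Eq. (B1) reads $\Delta X_i=-\kappa/[2P_t(X_i)]$. Subtracting this equation for two roots and using (B3), we find

$$\frac\gamma\mu\Big(\frac\gamma\mu-1\Big)=-\frac{\gamma^2}{3\mu},\qquad\text{that is,}\qquad\gamma=\frac{3\mu}{\mu+3}<3 .$$

But $\gamma=j+2$ is an integer. Therefore $\gamma=2$, $j=0$ and $\mu=6$.

**6. The six roots form an exact regular hexagon.** With $\theta=t-\bar t$, step 5 gives

$$P=u\theta^6+v_1r^2+\sum_{i+3j>6}c_{ij}(y')\,\theta^ir^j .$$

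Define $\xi$ by $u\xi^6=z-v_1r^2$, and put $\theta=\xi\eta$ and $r=\delta\xi^3$. The equation $P=z$ becomes $\eta^6=1+O(\xi)$, in which each power of $\xi$ has a coefficient polynomial in $\eta$ and $\delta$. For small $\xi$ and $|\delta|\le1$, the implicit function theorem gives a convergent expansion

$$X=\sum X_{\alpha\beta}(y')\,\xi^\alpha r^\beta,\qquad\alpha\in\mathbb Z,\quad\beta\ge0,$$

with finitely many terms of each weight $\alpha+3\beta$.

The six roots are obtained by multiplying $\xi$ by sixth roots of unity at fixed $r$. Hence the sum $X^{(i)}$ of the terms with $\alpha\equiv i\pmod6$ is a linear combination of roots, and it solves (B1).

By (B3), $L$ is the sum of

$$L_0=\partial_r^2-4v_1\,(z\partial_z^2+\tfrac13\partial_z),$$

which lowers the weight by six, and terms that lower it by at most three. So $L_0$ annihilates the lowest-weight part of each nonzero $X^{(i)}$. Direct differentiation gives

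$$L_0(\xi^\alpha r^\beta)=\beta(\beta-1)\,\xi^\alpha r^{\beta-2}-\frac{v_1}{9u}\,\alpha\,(\alpha+6\beta-1)\,\xi^{\alpha-6}r^\beta .$$

For the term with the largest $\beta$, nothing can cancel the second contribution. Thus $\alpha=0$ or $\alpha=1-6\beta$, and so $i=0$ or $1$. It follows that $X^{(2)},\dots,X^{(5)}$ vanish identically. The six roots are exactly

$$X^{(0)}+e^{\mathrm i\pi l/3}X^{(1)},\qquad l=0,\dots,5.\tag{B4}$$

**7. Continuation to infinity.** Fix $y$, and continue the six roots in $z$ to infinity along a path that avoids the critical values of $P$. They remain distinct and keep the form (B4). After division by $(z/a)^{1/m}$, they tend to six distinct $m$th roots of unity.

These limits form a regular hexagon inscribed in the unit circle. The ratio of adjacent vertices, $e^{\mathrm i\pi/3}$, is therefore an $m$th root of unity. Hence six divides $m$. ∎

## Appendix C

To solve the first equation in (12), put

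$$U=(1-x)\,\frac{B'}{B},\qquad V=(1-x)^2\,\frac{B''}{B},$$

and let a dot denote $(1-x)\,d/dx$. Then

$$\dot U=V-U-U^2,\qquad(1-x)\frac{B'''}{B''}=\frac{\dot V}V+U+2 .$$

Moreover $(1-x)k=1-U$ and $(1-x)^2G=U^2+U+1$. The equation becomes

$$(1-U)\,\frac{\dot V}V=-2\dot U-1 .$$

Set $\zeta=1-U$ and seek $\dot U=W(\zeta)$. Then $V=W+2-3\zeta+\zeta^2$, and

$$\zeta\frac{dW}{d\zeta}=\zeta(3-2\zeta)+\frac{(W+2-3\zeta+\zeta^2)(2W+1)}{W}.$$

The right side is analytic near $(\zeta,W)=(0,-\frac12)$ and vanishes at that point. Its derivative with respect to $W$ is $-6$ there, which is not a positive integer. Under these conditions the Briot-Bouquet theorem [20] gives a unique analytic solution with $W(0)=-\frac12$. Its Taylor coefficients are real.

Finally, solve the regular equations

$$(1-x)\,\zeta'=-W(\zeta),\quad\zeta(0)=0,\qquad\frac{B'}B=\frac{1-\zeta}{1-x},\quad B(0)=1 .$$

This gives $\zeta=x/2+O(x^2)$ and $B=1+x+\frac34x^2+\cdots$, as required.
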